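\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\ttt}{\mathcal{T}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\sm}{\mathcal{SM}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The orders of the $\ell^p$ spreading models]{The Orders of the $\ell^p$ Spreading Models\\ of a Banach Space and of its Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

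\begin{abstract}
For a Banach space $X$ and $1\leq p<\infty$, let $\rho_X(p)$ be the least order at which $\ell^p$ appears in the transfinite hierarchy of spreading models of $X$. We determine all the functions $\rho_X$ of separable spaces. The only restriction is an analyticity condition, and every function satisfying it is realized by a reflexive space with an unconditional basis, simultaneously in all of its infinite dimensional subspaces. On compact subintervals of $(1,\infty)$ this can be done with a uniformly convex space. In particular, there is a uniformly convex space in every subspace of which the hierarchy grows at every countable ordinal.
\end{abstract}

\maketitle

\section{Introduction}

The spreading models of A. Brunel and L. Sucheston \cite{BS} form the first level of an increasing hierarchy $(\sm_\xi(X))_{1\leq\xi<\omega_1}$, which S. A. Argyros, V. Kanellopoulos and K. Tyros \cite{AKT1,AKT3} attached to every Banach space $X$. The purpose of this paper is to describe all the ways in which the spaces $\ell^p$ can be distributed over the levels of that hierarchy. Throughout, subspaces are closed and infinite dimensional.

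\subsection{The order function}
For $1\leq p<\infty$ let $\rho_X(p)$ be the least $\xi$ such that $\sm_\xi(X)$ contains a sequence equivalent to the usual basis of $\ell^p$. If there is no such $\xi$, we set $\rho_X(p)=\omega_1$. We call $\rho_X$ the \emph{order function} of $X$.

Two of the principal examples in \cite{AKT1} concern this function. The first shows that the hierarchy does not collapse. For every countable $\xi$ there is a reflexive space with an unconditional basis which admits $\ell^1$ as a $\xi$-spreading model, but not as a $\zeta$-spreading model when $\zeta+2<\xi$. The exact value $\rho_X(1)=\xi$ is obtained for limit $\xi$ and for finite $\xi$ (see also \cite{AKT2}). The second example is a reflexive space with $\rho_X\equiv\omega_1$.

Problem 1 of \cite{AKT1} asks whether every level can contain a new spreading model, up to equivalence. Problem 2 asks whether the hierarchy of a separable space is eventually constant.

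\subsection{An overview of the results}
For a relation $R\subseteq\nn\times\nn$, let $|R|$ be the least ordinal $\xi\geq1$ for which there is $c:\nn\to[1,\xi]$ with $c(j)<c(j')$ for all $(j,j')\in R$. If there is none, we set $|R|=\omega_1$. Every ordinal in $[1,\omega_1]$ is of the form $|R|$.

\begin{defn}\label{analytic}
A function $\rho:[1,\infty)\to[1,\omega_1]$ is \emph{analytic} if there is an analytic set $\mathbb{A}\subseteq[1,\infty)\times2^{\nn\times\nn}$ such that
\[\rho(p)=\min\{|R|:(p,R)\in\mathbb{A}\}\]
for all $p$, where $\min\emptyset=\omega_1$.
\end{defn}

Our main result is the following.

\begin{thm}\label{main}
For a function $\rho:[1,\infty)\to[1,\omega_1]$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is a separable Banach space $X$ with $\rho_X=\rho$.
\item[(ii)] The function $\rho$ is analytic.
\item[(iii)] There is a reflexive space $X$ with a $1$-unconditional basis such that $\rho_Y=\rho$ for every subspace $Y$ of $X$.
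\end{enumerate}
\end{thm}

In a uniformly convex space the exponents which occur stay away from $1$ and $\infty$. In that range we have the next version.

\begin{thm}\label{uc}
Let $1<p_0<r<\infty$ and let $\rho$ be analytic and equal to $\omega_1$ outside $[p_0,r)$. There is a uniformly convex space $X$ with a $1$-unconditional basis such that $\rho_Y(p)=\rho(p)$ for every subspace $Y$ of $X$ and every $p\neq r$.
\end{thm}

We state three consequences. The first gives the exact order in the theorem of \cite{AKT1} quoted above, and gives it in every subspace. The spaces used in that theorem are $\ell^2$ saturated, so their property is lost in suitable subspaces.

\begin{cor}\label{cor1}
For every $1\leq\xi<\omega_1$ there is a reflexive space with an unconditional basis, every subspace of which admits $\ell^1$ as a spreading model of order $\xi$ and of no smaller order.
\end{cor}

The second shows that one space can witness the growth of the hierarchy at all levels and in all subspaces. Thus the hierarchy cannot be stabilized, in the sense of Problem 2 of \cite{AKT1}, even by passing to a subspace.

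\begin{cor}\label{cor2}
There is a uniformly convex space $X$ with an unconditional basis such that, for every subspace $Y$ and every $1\leq\xi<\omega_1$, some member of $\sm_\xi(Y)$ is equivalent to no member of $\bigcup_{\zeta<\xi}\sm_\zeta(X)$.
\end{cor}

\begin{cor}\label{cor3}
Let $1\leq\xi<\omega_1$. As $X$ ranges over the separable Banach spaces, the sets $\{p:\rho_X(p)\leq\xi\}$ are exactly the analytic subsets of $[1,\infty)$, and the sets $\{p:\rho_X(p)<\omega_1\}$ are exactly the $\mathbf{\Sigma}^1_2$ subsets. In both cases each set is realized in all subspaces of a reflexive space.
\end{cor}

In the last section we show that the order of $c_0$ can be prescribed as well, independently of $\rho$. That result concerns the space itself and not all of its subspaces. We make no claim about $c_0$ in Theorem \ref{main}(iii), or about $\ell^r$ in Theorem \ref{uc}.

\subsection{Related work}
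For classical spreading models, K. Beanland, D. Freeman and P. Motakis \cite{BFM} realized every finite set of exponents in all subspaces of a reflexive space. They did the same for increasing sequences of exponents, apart from the limit point. They also identify all the spreading models of their spaces, which we do not attempt. At the other extreme, Argyros and Motakis \cite{AM1} constructed a space all of whose subspaces admit every unconditional spreading sequence. The domination order on a fixed level of the hierarchy was studied by B. Sar\i\ and Tyros \cite{ST}.

\subsection{An overview of the construction}
Section \ref{s2} replaces repeated extractions of subsequences by ultrafilter limits and assigns a rank to every integer valued $\ff$-sequence. Lemma \ref{compare} is a counterpart of the results of \cite{AKT1} on plegma preserving maps, and Lemma \ref{pieces} of the splitting along plegma cuts used there.

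In Section \ref{s3} we construct a space $Z$ with the required order function. The sets on which it carries $\ell^p$ norms are a variant of the plegmatic families of \cite{AKT2}. Countably many seminorms are assembled diagonally, as in \cite{DFJP}, and the coding of an analytic set by the branches of a tree is in the spirit of \cite{AD}.

In Section \ref{s4} we transfer the order function of $Z$ to all subspaces of a space $X$. The norm has the form $\|(w_j(x))_j\|_Z$, a scheme due to E. Odell and Th. Schlumprecht \cite{OS}. The seminorms $w_j$ are saturated under constraints. This method also originates in \cite{OS}, and our constraint is close to the one on weights in \cite{AM2}.

\subsection{Preliminary notation and definitions}
Subsets of $\nn$ are identified with increasing sequences, and $\sqsubseteq$ is the initial segment relation. A family $\ff$ of finite sets is \emph{regular thin} if it consists of the maximal elements of a compact, hereditary and spreading family $\widehat\ff$. We write $o(u)$ for the rank of $u$ in the well-founded tree $\widehat\ff$, and $o(\ff)=o(\emptyset)$.

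A tuple $(s_i)_{i=1}^l$ is \emph{plegma} if $s_i(k)<s_{i'}(k)$ for $i<i'$ and $s_i(k)<s_{i'}(k+1)$ for all $i,i'$, whenever these terms exist. The subsequence $(x_s)_{s\in\ff\upharpoonright M}$ \emph{generates} $(e_n)_n$ if, for some null sequence $(\delta_n)_n$,
\[\Big|\,\Big\|\sum_{i=1}^la_ix_{s_i}\Big\|-\Big\|\sum_{i=1}^la_ie_i\Big\|\,\Big|\leq\delta_n\]
for all $l\leq n$, all $|a_i|\leq1$ and all plegma $(s_i)_{i=1}^l$ in $\ff$ with $s_i\subseteq M$ and $s_1(1)\geq M(n)$. The sequences so generated with $o(\ff)=\xi$ form $\sm_\xi(X)$. By \cite{AKT1,AKT3}, these classes increase with $\xi$, and every bounded $\ff$-subsequence has a further one generating a spreading model. Moreover $|s_1|\leq\dots\leq|s_l|$ for every plegma tuple in $\ff$.

A \emph{sequence space} is a Banach space in which the unit vectors $(e_j)_j$ form a $1$-unconditional boundedly complete basis. Its unit ball is compact for coordinatewise convergence. We write $Ex$ for the restriction of $x$ to a set $E$, and $P_{>m}x$ for its restriction to $(m,\infty)$. We set $\one_l=e_1+\dots+e_l$.

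A \emph{block subspace} is the linear span of a block sequence. A seminorm is \emph{strictly singular} on a block subspace $Y$ if it takes arbitrarily small values on the unit sphere of every block subspace of $Y$. Finite sums of such seminorms are strictly singular.

A seminorm $\nu$ is a \emph{lattice seminorm} if $|x|\leq|y|$ implies $\nu(x)\leq\nu(y)$. The terms $q$-convex and $t$-concave \cite[1.d]{LT} always mean with constant one. These properties pass to smaller $q$ and to larger $t$. An $\ell^q$-sum of $t$-concave seminorms is $t$-concave when $q\leq t$. The \emph{$t$-concave envelope} of a lattice seminorm $\nu$ on $c_{00}$ is
\[x\mapsto\sup\Big\{\Big(\sum_\gamma\nu(\varphi_\gamma x)^t\Big)^{1/t}:\ \varphi_\gamma\geq0,\ \sum_\gamma\varphi_\gamma^t\leq1\Big\},\]
where $(\varphi_\gamma)_\gamma$ is a finite family of sequences acting by multiplication. It is the least $t$-concave lattice seminorm above $\nu$. It is $q$-convex if $\nu$ is $q$-convex and $q\leq t$. For $t=\infty$ concavity is no restriction and the envelope is $\nu$ itself.

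\section{Limits along plegma families}\label{s2}

In this section we set up a limit process for plegma families and use it to compare integer valued $\ff$-sequences. We then study the seminorms that it produces on $c_{00}$. We fix a nonprincipal ultrafilter $\uu$ on $\nn$ and a regular thin family $\ff$.

\subsection{Definition and basic properties}
A \emph{$\uu$-tree} is a nonempty family $\ttt$ of finite sets, closed under initial segments, such that $\{n:u\cup\{n\}\in\ttt\}\in\uu$ for all $u\in\ttt$. A property of $N\in[\nn]^\infty$ holds \emph{almost everywhere} (a.e.) if it holds for all infinite branches of some $\uu$-tree. This defines a filter, and $\lim$ denotes the limit along it.

For a map $\phi$ on $[\nn]^\infty$ we put $\phi^n(N)=\phi(\{n\}\cup N)$, for $N>n$. If $\phi$ is locally constant, the finite sets on whose extensions $\phi$ is not constant form a well-founded tree. We call its height the \emph{height} of $\phi$. If $\phi$ is not constant, every $\phi^n$ has smaller height.

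Almost every $N$ has a unique initial segment $s$ in $\ff$. We therefore regard an $\ff$-sequence $(x_s)_{s\in\ff}$ as a locally constant map, by setting $x(N)=x_s$. When $l$ is given, we split $N$ into
\[N_i=\{N(i),N(i+l),N(i+2l),\dots\},\qquad 1\leq i\leq l.\]
For $l=2$ we write $N'$ and $N''$. The initial segments of $N_1,\dots,N_l$ in $\ff$ form a plegma tuple, which we call the $l$-tuple of $N$.

\begin{lem}\label{limits}
\begin{enumerate}
\item[(i)] Every locally constant map $\phi$ into a compact metric space has a limit, and $\lim\phi=\lim_{n\to\uu}\lim\phi^n$. In particular, a clopen property either holds a.e.\ or fails a.e.
\item[(ii)] If a property holds a.e.\ and $I\in[\nn]^\infty$, then it holds for $N(I)=\{N(i):i\in I\}$ for almost every $N$.
\item[(iii)] For each $l$, let $Q_l$ be a property which the $l$-tuple of $N$ has a.e. There is $L\in[\nn]^\infty$ such that, for all $l$, every plegma $l$-tuple in $\ff\upharpoonright L$ with $s_1(1)\geq L(l)$ has $Q_l$.
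\end{enumerate}
\end{lem}

\begin{proof}
Assertion (i) follows by induction on the height. For (ii), if $\ttt$ witnesses the property, use the $\uu$-tree $\{u:u(I\cap[1,|u|])\in\ttt\}$.

For (iii), let $\ttt_l$ witness $Q_l$. Choose $M(1)<M(2)<\dots$ so that $u\cup\{M(k)\}\in\ttt_l$ whenever $l\leq k$, $u\in\ttt_l$ and $u\subseteq\{M(1),\dots,M(k-1)\}$. Every infinite $N\subseteq M$ with $N(1)\geq M(l)$ is then a branch of $\ttt_l$. Take $L\subseteq M$ with at least $k$ elements of $M$ between $L(k)$ and $L(k+1)$, for all $k$. A tuple as in the statement is the $l$-tuple of such an $N$, since its missing entries can be filled in from $M$.
\end{proof}

\subsection{The rank of an integer valued map}
Let $f:[\nn]^\infty\to\nn\cup\{0\}$ be locally constant. We set $\rk f=0$ if $f$ is a.e.\ constant. Otherwise $\rk f$ is the least $\alpha$ such that $\{n:\rk f^n<\alpha\}\in\uu$. This is a recursion on the height. The \emph{class} $\cl f$ is the a.e.\ value of $f$ if $\rk f=0$, and it is $\omega+\rk f$ otherwise.

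\begin{lem}\label{compare}
\begin{enumerate}
\item[(i)] If $\cl f<\cl g$, then $f(N')<g(N'')$, $f(N'')<g(N')$ and $f(N)<g(N)$ a.e.
\item[(ii)] If $\cl f=\cl g\geq\omega$, then $f(N')<g(N'')$ a.e.
\end{enumerate}
Consequently, $f(N'')<g(N')$ a.e.\ if and only if $\cl f<\cl g$.
\end{lem}

\begin{proof}
We prove the following two statements by induction on $\rk g$.
\begin{enumerate}
\item[(a)] If $\rk g\geq1$ and $f(N'')\leq g(N')$ a.e., then $\rk f<\rk g$.
\item[(b)] If $f(N')\leq g(N'')$ a.e., then $\rk f\leq\rk g$.
\end{enumerate}
If $\rk g=0$, then in (b) the map $f$ is a.e.\ bounded, hence a.e.\ constant. Let $\rk g\geq1$. For $N=\{n\}\cup L$ we have $N'=\{n\}\cup L''$ and $N''=L'$. In (a), for $\uu$-most $n$ we get $f(L')\leq g^n(L'')$ a.e.\ and $\rk g^n<\rk g$. The inductive hypothesis gives $\rk f\leq\rk g^n<\rk g$. In (b), for $\uu$-most $n$ we get $f^n(L'')\leq g(L')$ a.e. Then $\rk f^n<\rk g$ by (a), and so $\rk f\leq\rk g$.

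Now (ii) follows from (a) by contraposition. The first two inequalities of (i) are trivial if both ranks are zero. Otherwise $\rk f<\rk g$, and they follow in the same way from (a) and (b), together with the fact that an a.e.\ bounded map has rank zero. Finally, $f(N')\leq f(N'')$ a.e., by (ii) or because $f$ is a.e.\ constant. Hence $f(N')<g(N')$ a.e., which is the third inequality.
\end{proof}

\begin{lem}\label{ranks}
The ranks of the integer valued $\ff$-sequences are exactly the ordinals $\alpha\leq o(\ff)$.
\end{lem}

\begin{proof}
For an $\ff$-sequence $f$ and $u\in\widehat\ff$, induction shows that $N\mapsto f(u\cup N)$ has rank at most $o(u)$.

Conversely, let $1\leq\alpha\leq o(\ff)$. For each countable $\beta\geq1$ fix a nondecreasing sequence $\beta[n]<\beta$ with $\sup_n(\beta[n]+1)=\beta$. Put $\alpha_\emptyset=\alpha$. As long as $\alpha_u\geq1$ and $u\cup\{n\}\in\widehat\ff$, put
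\[\alpha_{u\cup\{n\}}=\min\{\alpha_u[n],\,o(u\cup\{n\})\}.\]
Since $\widehat\ff$ is spreading, these ordinals are defined for large $n$ and are nondecreasing in $n$. Moreover $\sup_n(\alpha_{u\cup\{n\}}+1)=\alpha_u$. Every $s\in\ff$ has a first initial segment $u$ with $\alpha_u=0$, and we set $f(s)=\max u$. By induction, $N\mapsto f(u\cup N)$ has rank $\alpha_u$ whenever $\alpha_u$ is defined. Thus $\rk f=\alpha$.
\end{proof}

Let $z$ be an $\ff$-sequence in $c_{00}$. A \emph{piece} of $z$ is an $\ff$-sequence of sets $A(s)\subseteq\supp z(s)$ which is a.e.\ nonempty. For $\pi:\nn\to\nn$, the piece is \emph{$\pi$-homogeneous} if $\min\pi(A)$ and $\max\pi(A)$ have the same class. We denote this class by $\cl_A\pi$. By Lemma \ref{compare}(i), every smaller piece is $\pi$-homogeneous with the same class.

\begin{lem}\label{pieces}
Let $\nu$ be a $t$-concave lattice seminorm, $t<\infty$, with $\nu(z)$ bounded. Given $\ee>0$ and finitely many maps $\pi$, there are finitely many disjoint pieces of $z$, homogeneous for all these maps, whose union $B$ satisfies $\lim\nu(z-Bz)<\ee$.
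\end{lem}

\begin{proof}
By taking intersections it suffices to treat one map $\pi$. We use induction on the class of $g=\max\pi(\supp z)$, where $\max\emptyset=0$. If this class is finite, take the level sets of $\pi$.

Let $\cl g\geq\omega$. For an interval $I$ write $z_I$ for the restriction of $z$ to $\pi^{-1}(I)$. Start with $f_0=0$. Suppose that $\cl f_i<\cl g$ and $\lim\nu(z_{(f_i,g]})\geq\ee/2$. Let $f_{i+1}$ be the least integer with $\nu(z_{(f_i,f_{i+1}]})\geq\ee/3$, which exists and is at most $g$ almost everywhere. By $t$-concavity this can be repeated only finitely many times.

Hence for some $i$ we have $\cl f_i<\cl g$, and either $\lim\nu(z_{(f_i,g]})<\ee/2$ or $\cl f_{i+1}=\cl g$. In the second case $\nu(z_{(f_i,f_{i+1})})<\ee/3$ a.e., and the support of $z_{[f_{i+1},g]}$ is a homogeneous piece. In both cases it remains to apply the inductive hypothesis to $z_{(0,f_i]}$ and $\ee/2$.
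\end{proof}

\subsection{Spreading seminorms}
An $\ff$-sequence $y$ in a sequence space $V$ is \emph{null} if it is bounded and $\lim y=0$ coordinatewise. For such a $y$, a continuous lattice seminorm $\nu$ and $a=(a_1,\dots,a_l)$, we set
\[\sigma_y^\nu(a)=\lim\nu\Big(\sum_{i=1}^l|a_i|\,|y(N_i)|\Big).\]
By Lemma \ref{limits}(ii) this is a spreading lattice seminorm on $c_{00}$. We write $\sigma_y$ when $\nu$ is the norm of $V$.

\begin{lem}\label{disjoint}
The value $\sigma_y^\nu(a)$ does not change if the sum is replaced by $\sum_ia_iy(N_i)$ or by $\max_i|a_i||y(N_i)|$.
\end{lem}

\begin{proof}
It suffices to show that $\Phi(x_1,x_2)=\|\,|x_1|\wedge|x_2|\,\|$ satisfies $\lim\Phi(y(N'),y(N''))=0$. On bounded sets $\Phi$ is separately continuous for coordinatewise convergence. We claim that
\[\lim\Phi(y_1(N'),y_2(N''))=\Phi(\lim y_1,\lim y_2)\]
for all bounded locally constant $y_1,y_2$. Use induction on the natural sum of their heights. If $y_1$ is constant, this is separate continuity. Otherwise the inductive hypothesis for the pairs $(y_2,y_1^n)$ shows that the left side equals $\lim_{n\to\uu}\Phi(\lim y_1^n,\lim y_2)$, and separate continuity applies again.
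\end{proof}

\begin{lem}\label{reduction}
Let $1\leq p\leq\infty$. Suppose that a sequence space $V$ has an $\ff$-spreading model equivalent to the basis of $\ell^p$ (of $c_0$ if $p=\infty$). Then, for a suitable $\uu$, there is a null $\ff$-sequence $y$ in $V$ with $\sigma_y$ equivalent to $\|\cdot\|_p$.
\end{lem}

\begin{proof}
Let $(x_s)_{s\in\ff\upharpoonright M}$ generate the model. Take $\uu\ni M$, put $x_s=0$ for $s\not\subseteq M$, and let $y=x-\lim x$. By Lemma \ref{disjoint}, $\sigma_y$ agrees with the norm of the model on vectors whose coefficients have sum zero. It remains to note that
\[\sigma_y(a)\leq\sigma_y(a_1,-a_1,\dots,a_l,-a_l)\leq2\sigma_y(a).\qedhere\]
\end{proof}

All our spaces have norms of the form $\|x\|_V=\|w(x)\|_U$, where $w(x)=(w_j(x))_j$ is a sequence of lattice seminorms and $U$ is a sequence space with a normalized basis. For a null $y$ in $V$, let $h=\lim w(y)\in U$. We call the null $\ff$-sequence $\widetilde y=(w(y)-h)^+$ the \emph{tail} of $y$. Since $w(y)\leq h+\widetilde y$, for every $m$ we have
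\begin{equation}\label{tail1}
\lim\Big\|P_{>m}w\Big(\sum_i|a_i||y(N_i)|\Big)\Big\|_U\leq\sigma_{\widetilde y}(a)+\|a\|_1\|P_{>m}h\|_U.
\end{equation}
Put $H(a)=(\sigma_y^{w_j}(a))_j$. Then
\begin{equation}\label{tail2}
\sigma_{\widetilde y}\leq\sigma_y\qquad\text{and}\qquad\|H(a)\|_U\leq\sigma_y(a)\leq\|H(a)\|_U+\sigma_{\widetilde y}(a).
\end{equation}
The first inequality follows from $\widetilde y\leq w(y)$ and the version of $\sigma_{\widetilde y}$ with the maximum. The last one follows from \eqref{tail1} by letting $m\to\infty$.

\begin{lem}\label{hump}
In this setting let $p<\infty$ and $\sigma_y\leq C\|\cdot\|_p$, and let $Y$ be a block subspace of $\ell^p$. Assume the following.
\begin{enumerate}
\item[(i)] No block sequence of $U$ is equivalent to the basis of $\ell^p$.
\item[(ii)] The seminorm $\sigma_{\widetilde y}$ is strictly singular on $Y$.
\item[(iii)] For all $j$ we have $\sigma_y^{w_j}\leq\theta_j\sigma_y+\mu_j$, where $\theta_j\geq0$, $\sum_j\theta_j\leq1/2$, and the seminorms $\mu_j$ are strictly singular on $Y$.
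\end{enumerate}
Then $\sigma_y$ is strictly singular on $Y$.
\end{lem}

\begin{proof}
Suppose that $\sigma_y\geq c\|\cdot\|_p$ on a block subspace of $Y$, with $c>0$. Take $\ee_k>0$ with $\sum_k\ee_k\leq c/12$. In that subspace choose normalized vectors $a^1<a^2<\dots$, together with integers $0=J_0<J_1<\dots$, such that
\[\sigma_{\widetilde y}(a^k)+\sum_{j\leq J_{k-1}}\mu_j(a^k)\leq\ee_k\qquad\text{and}\qquad\|P_{>J_k}H(a^k)\|_U\leq\ee_k.\]
Let $d_k$ be the restriction of $H(a^k)$ to $(J_{k-1},J_k]$. Let $a=\sum_kb_ka^k$ with $\|b\|_p=1$. For $j\in(J_{k-1},J_k]$ we have
\[H(a)(j)\leq\sum_{i<k}H(a^i)(j)+|b_k|d_k(j)+\theta_j\sigma_y(a)+\sum_{i>k}\mu_j(a^i).\]
By \eqref{tail2}, $\sigma_y(a)\leq\|\sum_kb_kd_k\|_U+\frac12\sigma_y(a)+3\sum_k\ee_k$. Hence
\[\frac c4\leq\Big\|\sum_kb_kd_k\Big\|_U\leq\|H(a)\|_U\leq C,\]
which contradicts (i).
\end{proof}

\section{A space with a prescribed order function}\label{s3}

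In this section and the next we fix $1\leq p_0<r\leq\infty$, with $p_0=1$ if $r=\infty$. We also fix an analytic $\rho$ which equals $\omega_1$ outside $[p_0,r)$. We construct a space $Z$ whose order function agrees with $\rho$ on $[1,r)$.

\subsection{The definition of the space $Z$}
We may assume that the set $\mathbb A$ of Definition \ref{analytic} lies in $[p_0,r)\times2^{\nn\times\nn}$. After adding a pair with $|R|=\omega_1$, it is nonempty. There is a surjection $T\mapsto(p_T,R_T)$ from $\nn^\nn$ onto $\mathbb A$ with the following two properties, for all $n\geq1$ and $\tau\in\nn^n$. First, the relation $R_\tau=R_T\cap[1,n]^2$ is the same for all $T\sqsupset\tau$. Second, the numbers $p^-(\tau)=\inf_{T\sqsupset\tau}p_T$ and $p^+(\tau)=\sup_{T\sqsupset\tau}p_T$ satisfy
\begin{equation}\label{osc}
p^+(\tau)<r\qquad\text{and}\qquad\frac1{p^-(\tau)}-\frac1{p^+(\tau)}\leq\frac1n.
\end{equation}
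To obtain it, start from a continuous surjection. Cover $\nn^\nn$ by a sequence of cylinders on which the requirements for $n=1$ hold, cover each of them by a sequence of smaller cylinders for $n=2$, and continue in this way.

A \emph{label} of length $n\geq1$ is a pair $\lambda=(\tau_\lambda,v_\lambda)\in\nn^n\times\nn^n$. Entries beyond the length are read as $1$. We identify the set of all labels with $\nn$.

\begin{defn}
Let $\tau\in\nn^n$. A set $E$ of labels is \emph{$\tau$-plegmatic} if for all $\lambda,\lambda'\in E$ and $j,j'\leq n$,
\[\tau_\lambda(j)=\tau(j),\qquad v_\lambda(j)\geq n,\qquad\text{and}\qquad v_\lambda(j)<v_{\lambda'}(j')\ \text{ if }(j,j')\in R_\tau.\]
\end{defn}

The labels in such a set have length at least $n$. The set is also $\tau'$-plegmatic for every nonempty $\tau'\sqsubseteq\tau$.

Fix $m\in\nn$ and a rational $t\in(p^+(m),r)$. We define seminorms $\|\cdot\|_{(k)}=\|\cdot\|_{m,t,k}$ on $c_{00}$ by induction on $k\geq0$. Let $\|z\|_{(0)}$ be the $\ell^t$ norm of the restriction of $z$ to $\{\lambda:\tau_\lambda(1)=m\}$. Given $\|\cdot\|_{(k)}$, a \emph{test of level} $n\geq1$ is a seminorm
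\[f(z)=\Big(\sum_{i=1}^{4^n}\|E_iz\|_{(k)}^{p^+(\tau)}\Big)^{1/p^+(\tau)},\]
where $\tau\in\nn^n$, $\tau(1)=m$, and the $E_i$ are disjoint, possibly empty, sets with $\tau$-plegmatic union. The only test of level $0$ is $\|\cdot\|_{(k)}$. For an interval $I$ of nonnegative integers let
\begin{equation}\label{tier}
\|z\|_{(k+1),I}=\sup\Big(\sum_\gamma f_\gamma(\varphi_\gamma z)^t\Big)^{1/t}.
\end{equation}
The supremum is over finite families of tests $f_\gamma$ with levels in $I$ and multipliers $\varphi_\gamma\geq0$ with $\sum_\gamma\varphi_\gamma^t\leq1$. This is the $t$-concave envelope of the supremum of these tests. We put $\|\cdot\|_{(k+1)}=\|\cdot\|_{(k+1),[0,\infty)}$.

\begin{lem}\label{tiers}
\begin{enumerate}
\item[(i)] The seminorm $\|\cdot\|_{m,t,k}$ is $t$-concave and $p_0$-convex. It does not decrease when $k$ increases or $t$ decreases. Its value at $e_\lambda$ is $1$ if $\tau_\lambda(1)=m$, and $0$ otherwise.
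\item[(ii)] We have $\|z\|_{(k+1),[0,n]}\leq4^n\|z\|_{(k)}$. Also $\|z\|_{(k+1)}^t\leq\sum_I\|z\|_{(k+1),I}^t$ for every finite partition of $[0,\infty)$ into intervals.
\item[(iii)] The seminorm $\|\cdot\|_{(k)}$ is $p^-(\tau)$-convex on the vectors supported by $\{\lambda:\tau\sqsubseteq\tau_\lambda\}$. It is $p_T$-convex on those supported by $\Lambda_T=\{\lambda:\tau_\lambda\sqsubset T\}$.
\end{enumerate}
\end{lem}

\begin{proof}
All assertions follow by induction from \eqref{tier} and the properties of the envelope. For (iii), consider a test built on some $\tau'$ which does not vanish on the vectors in question. In the first case $\tau'$ is comparable with $\tau$, so $p^+(\tau')\geq p^-(\tau)$. In the second case $\tau'\sqsubset T$, so $p^+(\tau')\geq p_T$.
\end{proof}

Let $U=\ell^r$ if $r<\infty$. If $r=\infty$, let $U$ be the original Tsirelson space, which is reflexive and has a normalized $1$-unconditional basis. In both cases there is $C_U$ such that
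\begin{equation}\label{upperU}
\Big\|\sum_{i=1}^lu_i\Big\|_U\leq C_U\big\|(\|u_i\|_U)_{i=1}^l\big\|_r
\end{equation}
for all disjointly supported $u_1,\dots,u_l$ with supports in $(l,\infty)$. For $r=\infty$ this follows by duality from the theorem of P. G. Casazza and Odell that the Figiel--Johnson space coincides with its modified version (\cite{CO}, see also \cite[Chapter V]{CS}).

Index the basis of $U$ by the triples $(m,t,k)$ as above with $k\geq1$. Choose $c_{m,t,k}>0$ with $\|\sum_{t,k}c_{m,t,k}e_{m,t,k}\|_U=1$ for each $m$. The space $Z$ is the completion of $c_{00}$ under
\[\|z\|_Z=\big\|(c_{m,t,k}\|z\|_{m,t,k})_{m,t,k}\big\|_U.\]
Its basis is normalized and $1$-unconditional, and its norm is $p_0$-convex and $r$-concave. Bounded partial sums of a series of unit vectors are Cauchy in each $t$-concave seminorm. Since $U$ is a sequence space, they are Cauchy in $Z$ by dominated convergence. Thus $Z$ is a sequence space.

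\subsection{The block subspaces of $Z$}
The next observation will be used twice.

\begin{lem}\label{levels}
Let $Y$ be a block subspace of a sequence space. Let $\mu_I$ be seminorms on $Y$, indexed by the intervals of nonnegative integers and increasing with $I$. Suppose that $\mu=\mu_{[0,\infty)}\leq C\|\cdot\|$ and that $\mu^t\leq\sum_I\mu_I^t$ for all finite partitions into intervals. Suppose also that all $\mu_{[0,n]}$ and $\inf_n\mu_{[n,\infty)}$ are strictly singular on $Y$. Then, for every $l$, every block subspace of $Y$ contains normalized $y_1<\dots<y_l$ with $\mu(\sum_iy_i)\leq(C+1)l^{1/t}$.
\end{lem}

\begin{proof}
Choose alternately $y_i$ and $n_i$, with $0=n_0<n_1<\dots$, so that $\mu_{[0,n_{i-1}]}(y_i)$ and $\mu_{[n_i,\infty)}(y_i)$ are less than $2^{-i}$. Then $\mu_I(\sum_iy_i)\leq C+1$ for each of the $l$ intervals $[n_0,n_1),\dots,[n_{l-2},n_{l-1}),[n_{l-1},\infty)$.
\end{proof}

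A block subspace has a \emph{lower $q$-estimate} if, for some $D$, all successive vectors $y_i$ in it satisfy $(\sum_i\|y_i\|^q)^{1/q}\leq D\|\sum_iy_i\|$.

\begin{prop}\label{nolower}
No block subspace of $Z$ has a lower $q$-estimate with $q<r$.
\end{prop}

\begin{proof}
We first show that every $\|\cdot\|_{m,t,k}$ is strictly singular on $Z$. Otherwise take $k$ minimal such that $\|\cdot\|_{m,t,k}$ is equivalent to $\|\cdot\|_Z$ on a block subspace $Y$. For a rational $t'\in(p^+(m),t)$, the seminorm $\|\cdot\|_{m,t',k}$ is then also equivalent to the norm on $Y$. So $Y$ has a lower $t'$-estimate. On the other hand, $Y$ contains $l$ successive normalized vectors whose sum has norm $O(l^{1/t})$. This is clear for $k=0$. For $k\geq1$ it follows from Lemmas \ref{tiers}(ii) and \ref{levels}, since tests of large level vanish on a given vector of $c_{00}$. This is a contradiction.

Hence every block subspace contains a normalized block sequence $(y_i)_i$ for which the vectors $(c_{m,t,k}\|y_i\|_{m,t,k})_{m,t,k}$ are a small perturbation of a block sequence of $U$. By \eqref{upperU}, for every $l$ some $l$ of the $y_i$ have a sum of norm at most $2C_Ul^{1/r}$.
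\end{proof}

\subsection{The $\ell^p$ spreading models of $Z$}
We start with the existence of the required spreading models.

\begin{prop}\label{exist}
Let $o(\ff)=\rho(p)<\omega_1$. There are $T\in\nn^\nn$, $L\in[\nn]^\infty$ and $\lambda:\ff\to\Lambda_T$ with the following properties.
\begin{enumerate}
\item[(i)] We have $\|z\|_Z\leq\|z\|_p$ for all $z$ supported by $\Lambda_T$.
\item[(ii)] The label $\lambda(s)$ has length $\min s$.
\item[(iii)] We have $\|\sum_{i=1}^la_ie_{\lambda(s_i)}\|_Z\geq\frac12\|a\|_p$ for every plegma $(s_i)_{i=1}^l$ in $\ff\upharpoonright L$ with $s_1(1)\geq L(l)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $T$ with $p_T=p$ and $|R_T|=o(\ff)$, and let $c:\nn\to[1,o(\ff)]$ witness the latter. Then (i) follows from Lemma \ref{tiers}(iii). By Lemma \ref{ranks} there are $\ff$-sequences $g_j$ in $\nn$ with $\rk g_j=c(j)$. For $\min s=n$ put
\[\lambda(s)=\big(T|n,\,(g_1(s),\dots,g_n(s))\big).\]
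By Lemma \ref{compare}, for every $l$ the set $\{\lambda(N_1),\dots,\lambda(N_l)\}$ is a.e.\ $T|l$-plegmatic. Take $L$ from Lemma \ref{limits}(iii). For a tuple as in (iii) the labels are distinct, and the test made of their singletons gives
\[\Big\|\sum_ia_ie_{\lambda(s_i)}\Big\|_{T(1),t,k}\geq\|a\|_{p^+(T|l)}\geq l^{-1/l}\|a\|_p\geq\tfrac12\|a\|_p\]
for all $t$ and all $k\geq1$.
\end{proof}

The main result of this section is that these models cannot appear earlier.

\begin{prop}\label{notearlier}
Let $1\leq p<r$ and $o(\ff)<\rho(p)$. Let $z$ be a null $\ff$-sequence in $Z$ such that $\sigma_z$ is dominated by $\|\cdot\|_p$. Then $\sigma_z$ is strictly singular on some block subspace of $\ell^p$.
\end{prop}

For the proof we need an estimate for the tests of large level. It compares the growth of $\|\cdot\|_{(k+1)}$ on $l$ terms with that of $\|\cdot\|_{(k+2)}$ on $l^2$ terms. This comparison is the reason for iterating the construction in $k$.

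\begin{lem}\label{flat}
Under the assumptions of Proposition \ref{notearlier}, fix $m$, $t$ and $k\geq0$ with $t>p$. Let $\mu_I=\sigma_z^\nu$ for $\nu=\|\cdot\|_{(k+1),I}$, and let $\mu_\infty=\inf_n\mu_{[n,\infty)}$. Then $l^{-1/p}\mu_\infty(\one_l)\to0$ as $l=2^n\to\infty$.
\end{lem}

\begin{proof}
We may assume that the vectors $z(s)$ are nonnegative, finitely supported and carried by $\{\lambda:\tau_\lambda(1)=m\}$. Below, $C$ denotes constants independent of $n$. We write $\pi_j(\lambda)=\tau_\lambda(j)$ and $v_j(\lambda)=v_\lambda(j)$.

Let $l=2^n$. Lemma \ref{pieces} gives a finite family $\pp=\pp_n$ of disjoint pieces which approximates $z$ in $\|\cdot\|_{(k+1)}$ within $1/l$. We take them homogeneous for $\pi_j$ and $v_j$, $j\leq n$, and for the identity map. Since $z$ is null, we may discard the pieces on which the identity has finite class.

For $\aaa\subseteq\pp$ put $\aaa(N)=\bigcup_{A\in\aaa}A(N)$. By Lemma \ref{compare}, $\pp(N')$ and $\pp(N'')$ are a.e.\ disjoint. Call a nonempty $\aaa\subseteq\pp$ \emph{good}, with \emph{prefix} $\tau\in\nn^n$, if for all $A,A'\in\aaa$ and $j,j'\leq n$,
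\begin{equation}\label{good}
\cl_A\pi_j=\tau(j),\qquad\cl_Av_j\geq n,\qquad\cl_Av_j<\cl_{A'}v_{j'}\ \text{ if }(j,j')\in R_\tau.
\end{equation}
In that case $\bigcup_i\aaa(N_i)$ is a.e.\ $\tau$-plegmatic, for a splitting of $N$ into any given number of parts. We set $p_\aaa=p^+(\tau)$.

\medskip
\noindent\textbf{Step 1.} \emph{For almost every $N$ the following holds. Let $\tau\in\nn^n$ and let $E\subseteq\bigcup_{i\leq l}\pp(N_i)$ be $\tau$-plegmatic. Then, for all but at most $n^2$ indices $i$, the family $\aaa_i=\{A\in\pp:A(N_i)\cap E\neq\emptyset\}$ is empty or good with prefix $\tau$.}

Take $N$ for which the finitely many comparisons between the extreme values of $\pi_j$ and $v_j$ on the sets $A(N_i)$ are those given by Lemma \ref{compare}, and for which the maps of finite class take their a.e.\ values. We may assume that at least two of the $\aaa_i$ are nonempty. The value $\tau(j)$ is then attained by $\pi_j$ for two different indices $i$. This forces $\cl_A\pi_j=\tau(j)$ for every $A$ in any $\aaa_i$. Clearly also $\cl_Av_j\geq n$.

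Fix $(j,j')\in R_\tau$. For nonempty $\aaa_i$ put
\[\alpha_i=\max_{A\in\aaa_i}\cl_Av_j\qquad\text{and}\qquad\beta_i=\min_{A\in\aaa_i}\cl_Av_{j'}.\]
Since $E$ is $\tau$-plegmatic, $i<i'$ implies $\alpha_{i'}<\beta_i$ and $\alpha_i\leq\beta_{i'}$. If we had both $\beta_i\leq\alpha_i$ and $\beta_{i'}\leq\alpha_{i'}$, we would get $\alpha_{i'}<\beta_i\leq\alpha_i\leq\beta_{i'}\leq\alpha_{i'}$. So each pair $(j,j')$ excludes at most one index.

\medskip
\noindent\textbf{Step 2.} \emph{There are numbers $g_\aaa\geq0$, indexed by the good families, such that}
\begin{gather}
\mu_\infty(\one_l)\leq1+Cn^2l^{1/t}+2\Big(\sum_\aaa l^{t/p_\aaa}g_\aaa^t\Big)^{1/t},\label{up}\\
\sum_\aaa l^{2t/p_\aaa}g_\aaa^t\leq Cl^{2t/p},\label{down}
\end{gather}
\emph{and, for every set $\mathfrak S$ of good families,}
\begin{equation}\label{mass}
\sum_{\aaa\in\mathfrak S}g_\aaa^t\leq\lim\|Bz\|_{(k+1)}^t,\qquad\text{where } B(N)=\bigcup_{\aaa\in\mathfrak S}\aaa(N).
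\end{equation}

For $s\in\ff$ choose multipliers $\varphi_\aaa(s)\geq0$, supported by $\aaa(s)$ and with $\sum_\aaa\varphi_\aaa(s)^t\leq1$, which maximize
\[G(s)=\sum_\aaa l^{t/p_\aaa}\|\varphi_\aaa(s)z(s)\|_{(k+1)}^t.\]
Put $g_\aaa=\lim\|\varphi_\aaa z\|_{(k+1)}$. Then \eqref{mass} follows from $t$-concavity.

For \eqref{down}, split $N$ into $l^2=4^n$ parts. For each good $\aaa$, the sets $\aaa(N_i)$, $i\leq4^n$, a.e.\ define a test of level $n$ in the definition of $\|\cdot\|_{(k+2)}$. Use these tests with the multipliers $\sum_i\varphi_\aaa(N_i)$. This shows that the left side of \eqref{down} is at most $\lim\|\sum_{i\leq l^2}z(N_i)\|_{(k+2)}^t$. The latter is at most $C\sigma_z(\one_{l^2})^t$, and \eqref{down} follows.

For \eqref{up}, take $N$ as in Step 1 and put $z_i=\pp(N_i)z(N_i)$. Let $f_\gamma$ and $\varphi_\gamma$ be as in \eqref{tier}, with levels at least $n$. The union of the sets defining $f_\gamma$ is $\tau_\gamma$-plegmatic for some $\tau_\gamma\in\nn^n$. Apply Step 1 to its intersection with $\bigcup_i\pp(N_i)$. We obtain families $\aaa_{\gamma,i}$ and a set $S_\gamma$ of at most $n^2$ exceptional indices. By Lemma \ref{tiers}(iii), $f_\gamma$ is $p^-(\tau_\gamma)$-convex. H\"older's inequality, \eqref{osc} and $l^{1/n}=2$ give
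\begin{align*}
f_\gamma\Big(\varphi_\gamma\sum_iz_i\Big)\leq{}&n^2\Big(\sum_i\|\varphi_\gamma z_i\|_{(k+1)}^t\Big)^{1/t}\\
&+2l^{1/p^+(\tau_\gamma)}\Big(\frac1l\sum_{i\notin S_\gamma}\|\varphi_\gamma\aaa_{\gamma,i}(N_i)z_i\|_{(k+1)}^t\Big)^{1/t}.
\end{align*}
Take the $\ell^t$-sum over $\gamma$. By $t$-concavity the first terms contribute at most $Cn^2l^{1/t}$. In the second terms fix $i$, and merge all $\gamma$ with the same $\aaa_{\gamma,i}$ into a single multiplier $(\sum\varphi_\gamma^t)^{1/t}$. By $t$-concavity and the definition of $G$, their contribution is at most $2(\frac1l\sum_iG(N_i))^{1/t}$. Passing to the limit, we get \eqref{up}.

\medskip
\noindent\textbf{Step 3.} Let $\mathfrak S_n$ consist of the good $\aaa\subseteq\pp_n$ with $|1/p_\aaa-1/p|\leq n^{-1/2}$, and let $B_n$ be their union, as in \eqref{mass}. \emph{Then $\lim\|B_nz\|_{(k+1)}\to0$ as $n\to\infty$.}

Suppose that this quantity exceeds some $c>0$ for infinitely many $n$. For each $j$ apply Lemma \ref{pieces} to the maps $\pi_j,v_j$ with $\ee=c2^{-j}$. This gives a finite family $\mathcal Q_j$ of pieces which does not depend on $n$. For $n$ as above, $B_n$ a.e.\ meets the intersection of the unions of $\mathcal Q_1,\dots,\mathcal Q_n$. Hence there are $\aaa^n\in\mathfrak S_n$ and $A_n\in\aaa^n$ such that $A_n$ a.e.\ meets a member of $\mathcal Q_j$, for each $j\leq n$. It follows that, for fixed $j$, the classes $\cl_{A_n}\pi_j$ and $\cl_{A_n}v_j$ range over a finite set.

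Along a subsequence, each of these classes is eventually constant. By \eqref{good} and Lemma \ref{ranks}, the eventual values have the form $T(j)\in\nn$ and $\omega+\alpha_j$ with $1\leq\alpha_j\leq o(\ff)$. Moreover $\alpha_j<\alpha_{j'}$ for all $(j,j')\in R_T$. The prefixes of the $\aaa^n$ converge to $T$, so \eqref{osc} gives $p_T=p$. Thus $\rho(p)\leq|R_T|\leq o(\ff)$, a contradiction.

\medskip
To finish, put $u_\aaa=l^{t/p_\aaa-t/p}$. By \eqref{mass} and \eqref{down}, both $\sum_\aaa g_\aaa^t$ and $\sum_\aaa u_\aaa^2g_\aaa^t$ are at most $C$. Outside $\mathfrak S_n$, either $u_\aaa\leq2^{-t\sqrt n}$ or $u_\aaa\geq2^{t\sqrt n}$. Using the Cauchy--Schwarz inequality on $\mathfrak S_n$, we obtain
\[\sum_\aaa u_\aaa g_\aaa^t\leq2C\,2^{-t\sqrt n}+\Big(C\sum_{\aaa\in\mathfrak S_n}g_\aaa^t\Big)^{1/2}.\]
This tends to zero by Step 3 and \eqref{mass}. Since $t>p$, the lemma follows from \eqref{up}.
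\end{proof}

\begin{proof}[Proof of Proposition \ref{notearlier}]
Write $\sigma^{m,t,k}$ for $\sigma_z^\nu$ with $\nu=\|\cdot\|_{m,t,k}$. Suppose first that $t\leq p$, and choose a rational $t'\in(p^+(m),t)$. By $t'$-concavity, $\sigma^{m,t',k}(\one_l)\geq l^{1/t'}\sigma^{m,t',k}(e_1)$. Since $t'<p$, this forces $\sigma^{m,t',k}=0$, and so $\sigma^{m,t,k}=0$.

The triples with $t>p$ give countably many seminorms $\mu_\infty$ as in Lemma \ref{flat}, and these are spreading. Choose a normalized block sequence of $\ell^p$ whose $i$-th term has value at most $2^{-i}$ under the first $i$ of them. All of them are strictly singular on its span $Y$. For $t>p$, Lemma \ref{disjoint} shows that $\sigma^{m,t,0}$ is dominated by $\|\cdot\|_t$, so it is strictly singular. Lemmas \ref{tiers}(ii) and \ref{levels} now show, by induction on $k$, that every $\sigma^{m,t,k}$ is strictly singular on $Y$.

Finally, the tail $\widetilde z$ is null in $U$. By Lemma \ref{disjoint} and \eqref{upperU}, $\sigma_{\widetilde z}$ is dominated by $\|\cdot\|_r$, hence strictly singular on $\ell^p$. Lemma \ref{hump}, with all $\theta_j=0$, completes the proof.
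\end{proof}

\section{A space with the same order function in all subspaces}\label{s4}

We now build a space $X$ in which every block subspace contains an approximate copy of a tail of the basis of $Z$. A constraint in the definition ensures that no $\ell^p$, $p<r$, appears in $X$ at a lower order than in $Z$.

\subsection{The definition of the space $X$}
Fix numbers $p_0\leq t_0<q_1<t_1<q_2<\dots$ converging to $r$, and put $\kappa_j=6\sum_{i\geq0}2^{i/q_j-i/t_{j-1}}$. Starting from $n_0=1$, choose in turn $\theta_j>0$ and an integer $n_j>n_{j-1}$ such that
\begin{equation}\label{param}
\eta_j:=\kappa_j\theta_j=\frac{2^{-j-4}}{n_{j-1}}\qquad\text{and}\qquad\theta_jn_j^{1/q_j-1/t_j}\geq2^{j+1}n_{j-1}.
\end{equation}
We regard $\theta=(\theta_j)_j$ and $\eta=(\eta_j)_j$ as vectors of $Z$. Then $2\theta\leq\eta$, $\|\eta\|_Z\leq\sum_j\eta_j\leq1/16$, and $n_J\|P_{>J}\eta\|_Z\leq1$ for all $J$.

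For $x\in c_{00}$ we define $w(x)=(w_j(x))_j$ by downward recursion on $j$, writing
\[\|x\|_{>m}=\|P_{>m}w(x)\|_Z.\]
We set $w_j(x)=0$ for $j>\max\supp x$. If the $w_i$ with $i>j$ are known on the vectors supported by a given finite interval, we put
\[|x|_j=\sup\Big\{\Big(\sum_{i=1}^{n_j}\big\|(m_{i-1},m_i]\,x\big\|_{>m_{i-1}}^{q_j}\Big)^{1/q_j}:\ j\leq m_0<m_1<\dots<m_{n_j}\Big\}.\]
Then $w_j$ is defined as the $r$-concave envelope of $x\mapsto\max\{|x(j)|,\theta_j|x|_j\}$. The space $X$ is the completion of $c_{00}$ under
\[\|x\|=\|w(x)\|_Z.\]
By the same recursion, all $w_j$ and all $\|\cdot\|_{>m}$ are $p_0$-convex and $r$-concave lattice seminorms. In particular, the unit vectors form a $1$-unconditional basis of $X$.

If $j\leq m<\supp x$, then
\begin{equation}\label{constraint}
w_j(x)\leq\theta_j\big(\|x\|+n_j\|x\|_{>m}\big)\qquad\text{and}\qquad w_j(x)\leq\theta_jn_j\|x\|_{>j}.
\end{equation}
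Indeed, among the intervals $(m_{i-1},m_i]$ meeting $\supp x$, at most one has $m_{i-1}<m$. Hence both inequalities hold for $\theta_j|x|_j$. They pass to the envelope because their right sides are $r$-concave.

The next estimate is proved by dyadic chaining.

\begin{lem}\label{split}
Let $x_1<\dots<x_d$, and let $\delta_1,\dots,\delta_d>0$ have sum one. Let $j\geq1$ and suppose that
\[\Big\|\sum_{k\in I}x_k\Big\|_{>j}\leq K\Big(\sum_{k\in I}\delta_k\Big)^{1/t_{j-1}}\]
for every interval $I$. Then
\[w_j\Big(\sum_kx_k\Big)\leq\eta_jK+2\Big(\sum_kw_j(x_k)^{q_j}\Big)^{1/q_j}.\]
\end{lem}

\begin{proof}
Write $x=\sum_kx_k$, $q=q_j$ and $t=t_{j-1}$. Divide $[0,1]$ into consecutive intervals $\Delta_k$ of lengths $\delta_k$. For an interval $\Delta\subseteq[0,1]$ put $x_\Delta=\sum_k|\Delta\cap\Delta_k|\delta_k^{-1}x_k$. Treating the two extreme terms separately, we get $\|x_\Delta\|_{>j}\leq3K|\Delta|^{1/t}$.

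Let $\mathcal D_i$ be the set of dyadic intervals of length $2^{-i}$. For a multiplier $\varphi$ put
\[S(\varphi)=2\sum_{i\geq0}\Big(\sum_{\Delta\in\mathcal D_i}\|\varphi x_\Delta\|_{>j}^q\Big)^{1/q}.\]
Then $S(1)\leq\kappa_jK$. Up to a countable set, every interval is a disjoint union of dyadic intervals with at most two of each length. Hence $(\sum_\Delta\|\varphi x_\Delta\|_{>j}^q)^{1/q}\leq S(\varphi)$ for every family of disjoint intervals $\Delta$.

Each restriction $(m_{i-1},m_i]\varphi x$ consists of a sum of consecutive whole vectors $\varphi x_k$ and of parts of at most two further ones. Therefore
\[\max\{|\varphi x(j)|,\theta_j|\varphi x|_j\}\leq\theta_jS(\varphi)+2\Big(\sum_kw_j(\varphi x_k)^q\Big)^{1/q}.\]
The right side is an $r$-concave lattice seminorm of $\varphi$. So its value at $\varphi=1$ bounds $w_j(x)$.
\end{proof}

\subsection{The block subspaces of $X$}
Our aim is the following proposition.

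\begin{prop}\label{copy}
Every block subspace of $X$ contains, for some $J_0$, a normalized block sequence $(x_J)_{J\geq J_0}$ such that
\[J<\supp x_J,\qquad w_J(x_J)\geq\tfrac12\qquad\text{and}\qquad w(x_J)\leq\eta+e_J+\ee_J,\]
where the vectors $\ee_J\geq0$ satisfy $\sum_J\|\ee_J\|_Z\leq1/16$.
\end{prop}

It will follow from two applications of the next lemma.

\begin{lem}\label{basic}
Let $(y_k)_k$ be a normalized block sequence of $X$ such that $w(y_k)\to h$ coordinatewise. There is $C$ such that, for all $J$ and $m$, the span of $(y_k)_k$ contains a vector $y$ with $m<\supp y$,
\[w_J(y)\geq2^Jn_{J-1},\qquad\text{and}\qquad\|y\|_{>i}\leq C\big(1+n_J\|P_{>i}(\eta+h)\|_Z\big)\ \text{ for all }i\geq J.\]
\end{lem}

\begin{proof}
We have $h\in Z$ and $\|h\|_Z\leq1$. After passing to a subsequence, we may assume that
\[w(y_k)\leq h+d_k+d_k',\qquad d_k=P_{>m_{k-1}}w(y_k),\qquad d_k'\geq0,\qquad\|d_k'\|_Z\leq2^{-k},\]
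where $m_k=\max\supp y_k$. The vector $d_k$ is supported by $(m_{k-1},m_k]$. If $\liminf_k\|d_k\|_Z=0$, then $\|h\|_Z=1$, while \eqref{constraint} gives $h\leq\theta$. This is impossible, so $\|d_k\|_Z\geq c>0$ for all large $k$.

Fix $J$ and $m$, and write $n=n_J$ and $t=t_J$. We consider only coefficients $b\in c_{00}$ supported beyond a large $k_0$, chosen so that $m_{k_0}\geq\max\{J,m\}$ and $2^{-k_0}\leq1/n$. Put
\[y(b)=\sum_kb_ky_k,\qquad Q(b)=\Big\|\sum_kb_kd_k\Big\|_Z,\qquad V(b)=\sup\Big(\sum_iQ(I_ib)^t\Big)^{1/t},\]
where the supremum is over successive intervals $I_i$. Both $Q$ and $V$ are lattice norms, and $V(b)\geq\max\{Q(b),c\|b\|_t\}$.

Let $D=(2n)^{1/t}$. By Proposition \ref{nolower} there is $b\geq0$ with $Q(b)=1$ and $V(b)>D$. Choose it with support of least cardinality. Then $V\leq DQ$ on every proper restriction of $b$. Removing one coordinate, we see that $V(b)\leq D+1\leq3n$. We show that $y=y(b)$ is as required.

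\smallskip
\emph{The lower estimate.} In a sum attaining $V(b)^t>2n$, every term is at most $1$. Grouping consecutive terms, we find adjacent intervals $I_1<\dots<I_n$ with $V(I_ib)\geq1$ for all $i$. As $n\geq2$, each $I_ib$ is a proper restriction of $b$, and so $Q(I_ib)\geq1/D$. If $I_i=(k,k']$, then $\|(m_k,m_{k'}]y\|_{>m_k}\geq Q(I_ib)$. By \eqref{param},
\[w_J(y)\geq\theta_Jn^{1/q_J}/D\geq2^Jn_{J-1}.\]

\emph{The upper estimate.} Let $K$ be the least constant such that $\|y(b')\|_{>J}\leq KV(b')$ for all restrictions $b'$ of $b$ to intervals. Fix such a $b'\neq0$. For $k\in\supp b'$ put
\[\delta_k=\frac{V([1,k]b')^t-V([1,k)b')^t}{V(b')^t}.\]
Since $V^t$ is superadditive on successive vectors, $V(Ib')^t\leq V(b')^t\sum_{k\in I}\delta_k$ for every interval $I$. For $j>J$ we have $t\leq t_{j-1}<q_j$, so Lemma \ref{split} gives
\[w_j(y(b'))\leq\eta_jKV(b')+2\|b'\|_th(j)+2\sum_kb'_k\big(d_k(j)+d_k'(j)\big).\]
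Consequently, for all $i\geq J$,
\[\|y(b')\|_{>i}\leq2Q(b')+V(b')\Big(K\|P_{>i}\eta\|_Z+\frac2c\|P_{>i}h\|_Z+\frac2{cn}\Big).\]
Taking $i=J$ gives $K\leq2+K/16+4/c$. Thus $K$ is bounded in terms of $c$ alone. Taking $b'=b$ and using $V(b)\leq3n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{copy}]
Take a sequence as in Lemma \ref{basic} in the given subspace. For each $J$, apply the lemma with $m\geq J$ so large that $n_J\|P_{>m}(\eta+h)\|_Z\leq1$. The resulting $y$ has $\|y\|_{>m}\leq2C$ and $\|y\|\geq2^Jn_{J-1}$. By \eqref{constraint},
\[w_j(y/\|y\|)\leq\theta_j(1+2C2^{-J})\qquad\text{for }j<J.\]
Letting $J\to\infty$ and passing to a subsequence, we obtain a new normalized block sequence whose limit $h$ satisfies $h\leq\theta$.

Apply the lemma to the new sequence, with its own constant $C$. For each $J$ we obtain $y$, supported beyond $J$ and beyond the vectors already chosen, with $\|y\|\geq2^Jn_{J-1}$ and $\|y\|_{>J}\leq3C$. Put $x_J=y/\|y\|$ and $\ee_J=P_{>J}w(x_J)$. Then $\|\ee_J\|_Z\leq3C2^{-J}/n_{J-1}$. For large $J$, \eqref{constraint} with $m=J$ gives $w_j(x_J)\leq2\theta_j\leq\eta_j$ for all $j<J$. Finally,
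\[w_J(x_J)\leq1\leq\|\eta\|_Z+w_J(x_J)+\|\ee_J\|_Z,\]
so every sufficiently large $J_0$ works.
\end{proof}

The sequence of Proposition \ref{copy} satisfies
\begin{equation}\label{dominate}
\Big\|\sum_Ja_Jx_J\Big\|\geq\frac12\Big\|\sum_Ja_Je_J\Big\|_Z,
\end{equation}
because each $w_J$ is a lattice seminorm.

\begin{cor}\label{reflexive}
The space $X$ is reflexive.
\end{cor}

\begin{proof}
By \eqref{dominate} and the bounded completeness of the basis of $Z$, no block sequence of $X$ is equivalent to the basis of $c_0$. Suppose that $X$ contains $\ell^1$. By James' non distortion theorem, there is a block subspace in which all convex combinations of successive normalized vectors have norm at least $1/2$. Take $(x_J)_J$ in it. By Proposition \ref{nolower}, some convex combination $\sum_{J\geq J_0}a_Je_J$ has norm less than $1/4$ in $Z$. Then $\|\sum_Ja_Jx_J\|<\frac1{16}+\frac14+\frac1{16}$, a contradiction. Since the basis is unconditional, James' theorem yields that $X$ is reflexive (see \cite{LT} for both theorems).
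\end{proof}

\subsection{The $\ell^p$ spreading models of $X$}

\begin{prop}\label{upper}
For every subspace $Y$ of $X$ and every $p$ we have $\rho_Y(p)\leq\rho(p)$.
\end{prop}

\begin{proof}
Let $\rho(p)<\omega_1$. Since $Y$ contains a sequence equivalent to a block sequence, we may assume that it contains a sequence $(x_J)_{J\geq J_0}$ as in Proposition \ref{copy}. Take $\ff$, $T$, $L$ and $\lambda$ as in Proposition \ref{exist}, and fix $j_0\geq J_0$ with $t_{j_0}\geq p$.

Let $F\subseteq\Lambda_T\cap(j_0,\infty)$ be finite. Let $K$ be the least constant such that $\|\sum_{J\in F}a_Jx_J\|_{>j_0}\leq K\|a\|_p$ for all $a$. For $\|a\|_p=1$ and $j>j_0$, Lemma \ref{split} with $\delta_J=|a_J|^p$, $J\in\supp a$, gives
\[w_j\Big(\sum_Ja_Jx_J\Big)\leq\eta_jK+2\eta_j+2\sum_J|a_J|\big(e_J(j)+\ee_J(j)\big).\]
By Proposition \ref{exist}(i), $K\leq K/16+2(\frac1{16}+1+\frac1{16})$, and so $K\leq3$. The second inequality in \eqref{constraint} shows that
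\[\|x\|\leq\|x\|_{>j_0}\prod_{j\leq j_0}(1+\theta_jn_j)\]
whenever $j_0<\supp x$. Hence $(x_J)_{J\in\Lambda_T,J>j_0}$ is dominated by the basis of $\ell^p$.

By Proposition \ref{exist}(ii), $\lambda(s)>j_0$ when $\min s$ is large. Consider the vectors $x_{\lambda(s)}$ for these $s\in\ff\upharpoonright L$. By the above, \eqref{dominate} and Proposition \ref{exist}(iii), every spreading model generated by a subsequence of them is equivalent to the basis of $\ell^p$.
\end{proof}

\begin{prop}\label{lower}
For every $p\neq r$ we have $\rho_X(p)\geq\rho(p)$.
\end{prop}

\begin{proof}
Otherwise Corollary \ref{reflexive} and Lemma \ref{reduction} give a null $\ff$-sequence $y$ in $X$, with $o(\ff)<\rho(p)$, such that $\sigma_y$ is equivalent to $\|\cdot\|_p$. By $r$-concavity $\sigma_y(\one_l)\geq l^{1/r}\sigma_y(e_1)$, and so $p<r$. By \eqref{tail2}, Proposition \ref{notearlier} applies to the tail $\widetilde y$. Thus $\sigma_{\widetilde y}$ is strictly singular on a block subspace $Y$ of $\ell^p$.

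Let $j\leq m$. As $y$ is null, its first $m$ coordinates do not affect any of our limits. Hence \eqref{constraint} and \eqref{tail1} give
\[\sigma_y^{w_j}(a)\leq\theta_j\sigma_y(a)+\theta_jn_j\big(\sigma_{\widetilde y}(a)+\|a\|_1\|P_{>m}h\|_Z\big),\]
where $h=\lim w(y)$. Letting $m\to\infty$, we get $\sigma_y^{w_j}\leq\theta_j\sigma_y+\theta_jn_j\sigma_{\widetilde y}$. By Proposition \ref{nolower}, no block sequence of $Z$ is equivalent to the basis of $\ell^p$. Lemma \ref{hump} now shows that $\sigma_y$ is strictly singular on $Y$, a contradiction.
\end{proof}

\section{The main result and its consequences}

We are ready to prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii)$\Rightarrow$(iii) follows from Corollary \ref{reflexive} and Propositions \ref{upper} and \ref{lower}, with $p_0=1$ and $r=\infty$, since $\rho_X\leq\rho_Y$ for every subspace $Y$. The implication (iii)$\Rightarrow$(i) is trivial.

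For (i)$\Rightarrow$(ii), enumerate the finite subsets of $\nn$ as $(u_j)_j$. Let $\mathcal R$ be a hereditary and spreading family containing a nonempty set. Let $R(\mathcal R)$ consist of the pairs $(j,j')$ such that $u_j$ and $u_{j'}$ are nonmaximal members of $\mathcal R$ and $u_{j'}\sqsubset u_j$. The map $\mathcal R\mapsto R(\mathcal R)$ is Borel. The ordinal $|R(\mathcal R)|$ equals the order of $\mathcal R$ if $\mathcal R$ is compact, and it equals $\omega_1$ otherwise.

Let $\mathbb A$ consist of the pairs $(p,R(\mathcal R))$ for which there are $C\in\nn$, $M\in[\nn]^\infty$ and a family $(x_s)_s$ in $X$ such that
\[C^{-1}\|a\|_p\leq\Big\|\sum_{i=1}^la_ix_{s_i}\Big\|\leq C\|a\|_p\]
for all $a$ and all plegma tuples $(s_i)_{i=1}^l$ of maximal members of $\mathcal R$ with $s_i\subseteq M$ and $s_1(1)\geq M(l)$. Since $X$ is separable, these are Borel conditions on a Polish space. So $\mathbb A$ is analytic. For compact $\mathcal R$ they say precisely that the maximal members of $\mathcal R$ index a sequence admitting $\ell^p$ as a spreading model. Hence $\mathbb A$ defines $\rho_X$.
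\end{proof}

\begin{proof}[Proof of Theorem \ref{uc}]
Apply Propositions \ref{upper} and \ref{lower} with the given $p_0$ and $r$. The norm of $X$ is $\min\{p_0,2\}$-convex and $\max\{r,2\}$-concave, with constants one. Such a Banach lattice is uniformly convex by \cite[Theorem 1.f.1]{LT}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}]
Let $|R_\xi|=\xi$. For Corollary \ref{cor1}, take $\mathbb A=\{(1,R_\xi)\}$. For Corollary \ref{cor2}, take a continuous injection $R\mapsto p_R$ of $2^{\nn\times\nn}$ into $[2,3]$, and apply Theorem \ref{uc} with $\mathbb A=\{(p_R,R):R\subseteq\nn\times\nn\}$, $p_0=2$ and $r=4$. In every subspace, $\ell^p$ with $p=p_{R_\xi}$ first appears at order $\xi$.

For Corollary \ref{cor3}, note that $\{R:|R|\leq\xi\}$ is analytic and that $\{R:|R|<\omega_1\}$ is the coanalytic set of well-founded relations. This gives the upper bounds on the complexity. An analytic set $S$ is realized by $\mathbb A=S\times\{R_\xi\}$. Finally, let $S$ be the projection of a coanalytic set $B\subseteq[1,\infty)\times\nn^\nn$. There is a Borel map $(p,\beta)\mapsto R_{p,\beta}$ such that $R_{p,\beta}$ is well-founded exactly when $(p,\beta)\in B$ (see \cite{K}). The set $\mathbb A$ of all pairs $(p,R_{p,\beta})$ realizes $S$.
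\end{proof}

\section{$c_0$ spreading models}

Let $\rho_X(\infty)$ be the least order at which $X$ admits $c_0$ as a spreading model, or $\omega_1$ if there is none. We show that this value is independent of the rest of the order function.

\begin{thm}\label{czero}
Let $\rho$ be analytic and let $1\leq\xi\leq\omega_1$. There is a separable Banach space $X$ with $\rho_X=\rho$ on $[1,\infty)$ and $\rho_X(\infty)=\xi$.
\end{thm}

\begin{proof}
The last chapter of \cite{AKT1} provides a reflexive space $U_0$ with a normalized $1$-unconditional basis, such that no spreading model of $U_0$ of any order generates a space containing $c_0$ or some $\ell^p$. Let $u$ be a null $\ff$-sequence in $U_0$. By Lemmas \ref{limits}(iii) and \ref{disjoint}, $\sigma_u$ is the seminorm of a spreading model. So $\sigma_u$ is strictly singular on $\ell^p$ if it is dominated by $\|\cdot\|_p$ with $p<\infty$, and it is zero if it is dominated by $\|\cdot\|_\infty$.

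Let $Z_0$ be the space of Section \ref{s3} for $\rho$ and $r=\infty$, built with $U_0$ in place of $U$. Propositions \ref{exist} and \ref{notearlier} remain valid, with the preceding remark replacing \eqref{upperU}. If $z$ is null in $Z_0$ and $\sigma_z$ is dominated by $\|\cdot\|_\infty$, then all $\sigma^{m,t,k}$ vanish by concavity, and $\sigma_{\widetilde z}=0$. Then $\sigma_z=0$ by \eqref{tail2}. In view of Lemma \ref{reduction}, $X=Z_0$ settles the case $\xi=\omega_1$.

Let $\xi<\omega_1$. Let $Z_1$ be the space of Section \ref{s3} for $r=2$ and $\mathbb A=\{(1,R_\xi)\}$. It is reflexive by Proposition \ref{nolower}. Put $\alpha_k=1+1/k$ and
\[\nu_k(x)=\big\|\,|x|^{\alpha_k}\big\|_{Z_1^*}^{1/\alpha_k},\qquad\|x\|_V=\big\|(2^{-k}\nu_k(x))_k\big\|_{U_0}.\]
This defines a sequence space $V$, and we take $X=Z_0\oplus V$.

We have $\nu_k(x)\leq\nu_{k+1}(x)^{\beta}\|x\|_\infty^{1-\beta}$, where $\beta=\alpha_{k+1}/\alpha_k<1$. Let $y$ be null in $V$, with $\sigma_y$ dominated by $\|\cdot\|_p$ for some $p<\infty$. By Lemma \ref{disjoint}, $\sigma_y^{\nu_k}(a)\leq C_k\|a\|_p^\beta\|a\|_\infty^{1-\beta}$. So every $\sigma_y^{\nu_k}$ is strictly singular on $\ell^p$, and by Lemma \ref{hump} so is $\sigma_y$. Together with Propositions \ref{exist} and \ref{notearlier} for $Z_0$, this gives $\rho_X=\rho$ on $[1,\infty)$.

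For the tuples of Proposition \ref{exist}(iii) in $Z_1$, the vector $\sum_ie_{\lambda(s_i)}$ has norm at most $2$ in $Z_1^*$, hence in $V$. Thus $\rho_X(\infty)\leq\xi$.

Conversely, suppose that $X$ admits $c_0$ as an $\ff$-spreading model. The $Z_0$ component of the sequence given by Lemma \ref{reduction} contributes nothing. So there is a null $\ff$-sequence $y$ in $V$ with $\sigma_y$ equivalent to $\|\cdot\|_\infty$. As $\sigma_{\widetilde y}=0$, some $\sigma_y^{\nu_k}$ is nonzero. Then $f=|y|^{\alpha_k}$ is null in $Z_1^*$, $\lim\|f\|>0$, and $\lim\|\max_{i\leq l}f(N_i)\|$ is bounded in $l$.

Choose $z(s)\geq0$ in the unit ball of $Z_1$ norming $f(s)$, and put $z'=(z-\lim z)^+$. Then $z'$ is null and $\lim\langle f,z'\rangle=\lim\|f\|>0$. Testing against $\max_if(N_i)$ shows that $\sigma_{z'}$ is equivalent to $\|\cdot\|_1$. By Proposition \ref{notearlier}, $o(\ff)\geq\xi$.
\end{proof}

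Our method leaves the largest exponent undecided in the hereditary statements.

\begin{problem}
Can the conclusion of Theorem \ref{czero} be obtained in all subspaces of one space? Can the exception $p\neq r$ be removed from Theorem \ref{uc}?
\end{problem}

\end{document}
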